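\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Hypergeometric Inflation Obeying the Refined de Sitter Conjecture in Rescaled Gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work, we show that Gauss-Bonnet inflation with exactly luminal gravitational waves can obey the refined de Sitter conjecture at every value of the scalar field. For a class of couplings containing the hypergeometric ones of Baddis and Belhaj, we first construct the potential without the slow-roll approximation. We prove that it satisfies the conjecture with both constants equal to one, and that inflation is linearly stable and ends within $1.18$ effective Planck masses. No small rescaling parameter is needed. This disproves the assumption that all such models violate the conjecture. We then examine selected models, including a family with $n_S=(n-1)/(n+1)$. One explicit point has $n_S\simeq0.971$, a sub-Planckian field range, and also respects trans-Planckian censorship over its classical evolution.

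\textbf{Key words}: Rescaled gravity, Gauss-Bonnet inflation, Swampland conjectures, Gravitational wave speed, Hypergeometric functions.
\end{abstract}

\section{Introduction}

The swampland program proposes criteria that an effective theory should meet in order to descend from quantum gravity. The distance conjecture limits the range of a scalar field \cite{OV}. The de Sitter conjecture requires a positive potential to be steep \cite{Obied}, or, in its refined form, either steep or tachyonic at each point \cite{GK,OPSV}. The trans-Planckian censorship conjecture (TCC) limits the duration of inflation \cite{TCC}. For one slowly rolling field in Einstein gravity, the de Sitter criteria conflict with the data \cite{Agrawal,GK}. A steep potential gives too large a tensor to scalar ratio $r$, while a tachyonic one gives too small a spectral index $n_S$.

A stringy Gauss-Bonnet (GB) correction with a coupling function $\xi(\phi)$ changes this situation. Yi and Gong eased the conflict with $\xi\propto1/V$ \cite{YG}, but their gravitational waves are not luminal. Motivated by GW170817, Odintsov and Oikonomou imposed the luminal condition $\ddot\xi=H\dot\xi$ \cite{OO1}, which ties the potential to the coupling. They argued in slow roll that a steep potential is then compatible with a small $r$ \cite{OO2}. This framework has since been extended to the rescaled gravity $F(R)=\alpha R$ \cite{Gitsis,OOF} and confronted with recent data \cite{Oik26}. In particular, Gitsis, Revis, Venikoudis and Fronimos found viable models meeting the criteria at horizon crossing for $\alpha=0.004$ \cite{Gitsis}. The small $\alpha$ matters there. In units of the Planck mass that appears in the action, their error function model has $|V'|/V\simeq0.15$, $-V''/V\simeq0.71$ and $|\Delta\phi|\simeq9.6$.

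Closest to the present work, Baddis and Belhaj introduced hypergeometric couplings labeled by two exponents $m$ and $n$ \cite{BB}. For $m=1$, $n=2,\dots,5$ and $\alpha=0.9$, they obtained numerically points that fit the Planck data. Both de Sitter inequalities fail at these points, and the authors put forward the assumption that every model of their framework violates the conjecture. They left general $m$ open.

Our purpose is to show that this assumption is false for the refined conjecture. For all $m\geq1$ and $n\geq2$, we construct exactly luminal models that obey it at every field value, with unit constants and for any $0<\alpha\leq1$. To our knowledge, the luminal models in the literature have been tested against the conjecture only within slow roll. The later part of inflation, where slow roll fails, turns out to be essential.

The paper is organized in the following way. In section II, we give the exact luminal equations and the swampland criteria. In section III, we state and prove the main result. In section IV, we compute the observables of selected models. Section V contains our conclusions.

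\section{Swampland criteria and luminal GB dynamics in rescaled gravity}

In this section, we collect the exact relations needed later. The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{\alpha}{2\kappa^2}R-\frac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)-\xi(\phi)\mathcal G\right],
\end{equation}
where $\mathcal G$ is the GB invariant and $0<\alpha\leq1$. We set the effective Planck mass $M=\sqrt\alpha/\kappa$ equal to one. On a flat background with scale factor $a$ and $H=\dot a/a$, the equations of motion are
\begin{align}
3H^2&=\tfrac12\dot\phi^2+V+24\dot\xi H^3,\label{e1}\\
-2\dot H&=\dot\phi^2-16\dot\xi H\dot H-8H^2(\ddot\xi-H\dot\xi),\label{e2}\\
0&=\ddot\phi+3H\dot\phi+V'+24\xi'H^2(\dot H+H^2).\label{e3}
\end{align}
Primes are derivatives with respect to $\phi$, and $dN=Hdt$. We use the notation
\begin{equation}
\begin{gathered}
u=8\dot\xi,\qquad y=\frac{\dot\phi}{H},\qquad \gamma=8H^2\xi',\qquad \delta=uH=\gamma y,\qquad Q=1-\delta,\\
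h=\frac{\xi''}{\xi'},\qquad \omega=yh,\qquad \epsilon_1=-\frac{\dot H}{H^2},\qquad \epsilon_2=\frac{\ddot\phi}{H\dot\phi}.
\end{gathered}
\end{equation}
Tensor modes have the kinetic coefficient $Q$ and the speed $c_T^2=1-8(\ddot\xi-H\dot\xi)/Q$ \cite{HN}. Thus $c_T=1$ means $u\propto a$ \cite{OO1}, and Eq.(\ref{e2}) becomes $-2Q\dot H=\dot\phi^2$ \cite{OOF}. Taking $\phi$ as the independent variable, with $\dot\phi=u/(8\xi')$, we get
\begin{equation}
u'=8\xi'H,\qquad H'=-\frac{u}{16\,\xi'\,(1-uH)}.\label{ode}
\end{equation}
Eq.(\ref{e1}) then fixes the potential,
\begin{equation}
V=3H^2Q-\tfrac12\dot\phi^2=H^2Q(3-\epsilon_1),\qquad \epsilon_1=\frac{y^2}{2Q}.\label{V}
\end{equation}
Conversely, a solution of Eq.(\ref{ode}) with this potential is an exact luminal solution. Indeed, Eqs.(\ref{e1}) and (\ref{e2}) hold by construction, and the time derivative of Eq.(\ref{V}) gives Eq.(\ref{e3}).

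From Eq.(\ref{ode}), one finds $\epsilon_2=1-\omega$ and
\begin{equation}
\begin{gathered}
y'=1+\epsilon_1-\omega,\qquad (\ln H^2)'=-\frac yQ,\qquad \gamma'=\gamma h-\frac\delta Q,\\
\delta'=\gamma(1-\epsilon_1),\qquad \epsilon_1'=\frac{yy'+\gamma\epsilon_1(1-\epsilon_1)}{Q}.
\end{gathered}\label{flow}
\end{equation}
In these variables, Eq.(\ref{e3}) reads
\begin{equation}
-V'=H^2\left[(4-\omega)y+3\gamma(1-\epsilon_1)\right].\label{V1}
\end{equation}
Differentiating once more, with Eq.(\ref{flow}) and $y\omega'=\omega y'+y^2h'$, we obtain
\begin{align}
T\equiv-\frac{V''+V}{H^2}={}&1-3\epsilon_1-\Big(6-\frac{3\delta}{Q}\Big)\omega+2\omega^2-y^2h'+3\gamma h(1-\epsilon_1)\notag\\
&-\delta\left[\Big(\frac3Q-1\Big)(3-\epsilon_1)+\frac{3\delta(1-\epsilon_1)}{2Q^2}\right].\label{T}
\end{align}

The curvature perturbation $\zeta$ has the action $\frac12\int dt\,d^3x\,a^3Q_s[\dot\zeta^2-c_A^2(\nabla\zeta)^2/a^2]$. For $c_T=1$, the coefficients given by Hwang and Noh \cite{HN} are
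\begin{equation}
Q_s=\frac{\dot\phi^2+3Q_a^2/(2Q)}{[H+Q_a/(2Q)]^2},\qquad c_A^2=1+\frac{Q_aQ_e}{2Q\dot\phi^2+3Q_a^2},
\end{equation}
with $Q_a=-8\dot\xi H^2$ and $Q_e=-32\dot\xi\dot H$. In our notation, they become
\begin{equation}
Q_s=y^2\,\frac{Q(Q+\frac32\gamma^2)}{(1-\frac32\delta)^2},\qquad c_A^2=1-\frac{\delta^2}{Q(Q+\frac32\gamma^2)}.\label{Qs}
\end{equation}

The criteria to be tested are the following:
\begin{itemize}
\item the distance conjecture, $|\Delta\phi|\lesssim\mathcal O(1)$ during inflation,
\item the refined de Sitter conjecture with unit constants,
\begin{equation}
|V'|\geq V\qquad\text{or}\qquad V''\leq-V,\label{dS}
\end{equation}
\item the TCC, $H_f\,a_f/a_i<1$, where $i$ and $f$ label the beginning and the end of inflation.
\end{itemize}
In the units of \cite{BB,Gitsis}, Eq.(\ref{dS}) means $|V'|/(\kappa V)\geq\alpha^{-1/2}$ or $-V''/(\kappa^2V)\geq\alpha^{-1}$, while $\kappa\Delta\phi=\sqrt\alpha\,\Delta\phi/M$. Our choice of units is therefore the more demanding one.

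\section{Inflationary models from saturating scalar couplings}

We consider couplings whose slope first grows quickly and then levels off, with an optional dilaton-like factor,
\begin{equation}
\xi'(\phi)=f(\phi)\,e^{-\sigma s},\qquad s=\phi-\phi_0,\qquad\sigma\geq0.\label{class}
\end{equation}
The function $f$ is smooth, with $f>0$ and $f'>0$ on a neighborhood of $s\geq0$. We put $q=f/f'$, so that $h=1/q-\sigma$, and $\bar\sigma=\max(1,\sigma)$. We assume that there are constants $H_0>0$ and $0<d\leq1/100$ such that
\begin{itemize}
\item[(A)] $q'\geq0$ for $s\geq0$, and $q'\geq100$ for $s\geq d$,
\item[(B)] $6H_0^2\,\xi''\geq1$ for $0\leq s\leq d$,
\item[(C)] $8H_0^2\,\xi'\,\bar\sigma\leq1/100$ for $s\geq0$.
\end{itemize}

Our main result is as follows. \emph{Under (A), (B) and (C), the solution of Eq.(\ref{ode}) with $u(\phi_0)=0$ and $H(\phi_0)=H_0$ inflates up to a finite value $\phi_f$, where $\epsilon_1=1$. The coupling and the potential (\ref{V}) on $[\phi_0,\phi_f]$ extend smoothly to the real line, with $V>0$, in such a way that}
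\begin{itemize}
\item[(i)] \emph{$c_T=1$ at all times, and the expansion decelerates for all $\phi>\phi_f$,}
\item[(ii)] \emph{the refined de Sitter conjecture (\ref{dS}) holds at every real $\phi$,}
\item[(iii)] \emph{the whole inflationary range $\Delta\phi=\phi_f-\phi_0$ satisfies}
\begin{equation}
\Delta\phi<1.18,\qquad\text{\emph{and for }}\sigma>0,\qquad\Delta\phi\leq2d+\frac{1+2\ln(1+\sigma)}{\sigma},\label{dist}
\end{equation}
\item[(iv)] \emph{there are no ghosts, $0.999<c_A^2\leq1$, and the inflationary trajectory is a linear attractor.}
\end{itemize}
In particular, $\Delta\phi<1$ for $\sigma\geq5$. We prove these statements in the next three subsections, and then apply them to the hypergeometric couplings.

\subsection{End of inflation and field distance}

Consider the maximal interval to the right of $\phi_0$ on which the solution exists with $H>0$, $Q>0$ and $\epsilon_1<1$. By Eq.(\ref{ode}), $u$ is positive and $H$ decreases there. Condition (C) and $y^2=2\epsilon_1Q$ then give
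\begin{equation}
0<\gamma\bar\sigma\leq0.01,\qquad 0<y<\sqrt2,\qquad 0<\delta<0.015.\label{apriori}
\end{equation}
Hence $Q>0.985$ and $(\ln H^2)'$ is bounded, so the interval can end only by reaching $\epsilon_1=1$. Since $\dot\phi$ vanishes linearly at $\phi_0$, the solution leaves this point at $t=-\infty$. It is a GB induced de Sitter point of the type studied in \cite{KK}.

The function $y$ is increasing. Indeed, $y'(\phi_0)=1$, and $h'=-q'/q^2\leq0$. At a first zero of $y'$, Eq.(\ref{flow}) would give
\begin{equation}
y''=\frac{\gamma\epsilon_1(1-\epsilon_1)}{Q}-yh'>0,
\end{equation}
which is impossible.

Next, we show that at each point
\begin{equation}
\omega\leq\frac1{25}\qquad\text{or}\qquad\big(s<2d\ \text{ and }\ y<4d\big).\label{alt}
\end{equation}
If $h\leq0$, then $\omega\leq0$. If $h>0$, then $h$ is also positive at all earlier points. Thus $y'\leq2$ there, and $y\leq2s$. This settles the case $s<2d$. For $s\geq2d$, condition (A) yields
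\begin{equation}
q\geq100(s-d)\geq50s,\label{qbound}
\end{equation}
so that $\omega\leq y/q\leq1/25$.

For $s\geq2d$, we now have $y'\geq0.96\,(1+y^2/2)$. As $y$ stays below $\sqrt2$, inflation ends at a finite $\phi_f$, and
\begin{equation}
\Delta\phi\leq2d+\frac1{0.96}\int_0^{\sqrt2}\frac{dy}{1+y^2/2}=2d+\frac{\pi}{1.92\sqrt2}<1.18.
\end{equation}
For $\sigma>0$ and $s\geq2d+1/\sigma$, Eq.(\ref{qbound}) gives $h\leq-\sigma/2$, and so $y'\geq1+\sigma y/2$. The remaining distance is at most $(2/\sigma)\ln(1+\sigma/\sqrt2)$. This proves (iii). By Eqs.(\ref{flow}) and (\ref{alt}), we also have $\epsilon_1'(\phi_f)>0$.

\subsection{De Sitter conjecture}

By Eq.(\ref{apriori}), the square bracket in Eq.(\ref{T}) is smaller than $7$, and $0<6-3\delta/Q\leq6$. Therefore, on $[\phi_0,\phi_f]$,
\begin{equation}
T\geq1-3\epsilon_1-7\delta-6\max(\omega,0)+2\omega^2+q'\Big(\frac yq\Big)^2+3\gamma h(1-\epsilon_1).\label{Tb}
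\end{equation}
We split this range into three regions.

\emph{First region: $0\leq s\leq d$.} Here $h>0$ by (B), so $y\leq2d\leq0.02$. It follows that $\epsilon_1<0.001$, $3\epsilon_1+7\delta<0.01$ and $H^2>0.999H_0^2$. Since $3\gamma h=24H^2\xi''$, condition (B) gives $3\gamma h(1-\epsilon_1)>3.99$. Using $2\omega^2-6\omega\geq-9/2$, we find
\begin{equation}
T>1-0.01-4.5+3.99>0.
\end{equation}

\emph{Second region: $s\geq d$ and $\epsilon_1\leq1/4$.} Here $y\leq1/\sqrt2$, so $7\delta<0.05$. Put $w=y/q$. Then $\max(\omega,0)\leq w$, and (A) gives $q'w^2-6w\geq100w^2-6w\geq-0.09$. Moreover, $3\gamma h(1-\epsilon_1)\geq-3\gamma\sigma\geq-0.03$. Thus
\begin{equation}
T>0.25-0.05-0.09-0.03>0.
\end{equation}
In both regions, we have obtained $V''<-V$.

\emph{Third region: $1/4\leq\epsilon_1\leq1$.} Here $y>4d$, so Eq.(\ref{alt}) gives $\omega\leq1/25$. From Eqs.(\ref{V}) and (\ref{V1}), we get
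\begin{equation}
-\frac{V'}{V}\geq\frac{3.96\sqrt{2\epsilon_1}}{3-\epsilon_1}\geq\frac{3.96}{2.75\sqrt2}>1.
\end{equation}

It remains to extend the model. After inflation, we reconstruct it from the expansion history, in the spirit of \cite{NO}. The solution continues slightly past $\phi_f$ with $\epsilon_1$ increasing. We prolong $\epsilon_1(N)$ to a smooth increasing function that tends to $3$ from below, and set
\begin{equation}
\frac{d\ln H}{dN}=-\epsilon_1,\qquad u\propto e^N,\qquad\frac{d\phi}{dN}=\sqrt{2\epsilon_1Q},\qquad\dot\xi=\frac u8,
\end{equation}
with $V$ given by Eq.(\ref{V}). Now $\delta\propto aH$ decreases, so $0<\delta<0.015$ still holds. The field increases to infinity. Hence $\xi$ and $V>0$ are smooth functions of $\phi$, and Eq.(\ref{ode}) is satisfied. This proves (i). Differentiating $\ln V$, we obtain
\begin{equation}
-\frac{V'}{V}=\frac1y\left[2\epsilon_1+\frac{d\epsilon_1/dN}{3-\epsilon_1}-\frac{(\epsilon_1-1)\delta}{Q}\right]\geq\frac{2\epsilon_1-0.04}{\sqrt{2\epsilon_1}}>1.
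\end{equation}

On the other side, Eq.(\ref{ode}) is regular at $\phi_0$, so $V$ is smooth in a neighborhood of this point. There, $\ell=V'/V$ obeys the strict inequality $\ell'<-1-\ell^2$. We continue $\ell$ smoothly to the left, keeping this inequality until $\ell>1$, and keeping $\ell\geq1$ afterwards. The coupling may be continued in any smooth way, since the trajectory never enters $\phi<\phi_0$. This completes the proof of (ii).

\subsection{Stability}

The bound $0<\delta<0.015$ holds at all times. By Eq.(\ref{Qs}), it gives $Q>0$, $Q_s>0$ and $0\leq1-c_A^2\leq\delta^2/Q^2<10^{-3}$.

For the attractor property, we adapt the argument of Salopek and Bond \cite{SB}. The neighboring solutions are not assumed to be luminal. With $v=\dot\phi$, we define
\begin{equation}
W=H-4\xi'vH^2,\qquad P=v+8\xi'H^3.
\end{equation}
Eq.(\ref{e2}) is exactly $W'=-P/2$. Denoting first order variations at fixed $\phi$ by a tilde, we have
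\begin{equation}
\tilde W=Q\tilde H-\tfrac12\gamma\tilde v,\qquad\tilde P=3\gamma\tilde H+\tilde v.\label{var}
\end{equation}
The variation of Eq.(\ref{e1}) is $(6-9\delta)\tilde H=(y+3\gamma)\tilde v$, which is the same as $6\tilde W=y\tilde P$. Thus $d\tilde W/dN=-3\tilde W$, so that $\tilde W\propto a^{-3}$ and $\tilde P\propto a^{-3}/y$. During inflation, $y$ increases and the linear map (\ref{var}) is close to the identity. Hence $\tilde H$ and $\tilde v$ decay at least as $a^{-3}$. This proves (iv).

\subsection{Hypergeometric couplings}

We introduce a mass scale $\mu$ and set $x=\phi/\mu$. For $m\geq1$, $n\geq2$ and $\beta,\lambda>0$, we take
\begin{equation}
f=\lambda\exp\left[-\frac\beta m\,\frac{x^{2-m-n}}{m+n-2}\;{}_2F_1\Big(1,\frac{m+n-2}{n};\frac{m+2n-2}{n};-x^{-n}\Big)\right].\label{hyp}
\end{equation}
For $\mu=1/\kappa$ and $\sigma=0$, this is the derivative of the coupling displayed in \cite{BB}, up to a constant factor. The exponent equals $-\frac\beta m\int_x^\infty t^{1-m}(1+t^n)^{-1}dt$. Therefore $f$ increases to $\lambda$, and\footnote{The differential equation quoted in \cite{BB} has the opposite sign. We follow the coupling displayed there.}
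\begin{equation}
q=\frac{m\mu}{\beta}x^{m-1}(1+x^n),\qquad q'=\frac m\beta\left[(m-1)x^{m-2}+(m+n-1)x^{m+n-2}\right].
\end{equation}

We fix $x_0=\phi_0/\mu>0$, $\sigma\geq0$ and
\begin{equation}
\bar\gamma\equiv8H_0^2\lambda\leq\frac1{100\,\bar\sigma},\label{gbar}
\end{equation}
which ensures (C). The derivative $q'$ is nonnegative, and it exceeds $100$ beyond some $x_1>x_0$ that is independent of $\mu$. So (A) holds with $d=\mu(x_1-x_0)$. On $[x_0,x_1]$, the quantity
\begin{equation}
6H_0^2\xi''=\frac34\,\bar\gamma\,\frac f\lambda\,e^{-\sigma s}\Big(\frac1q-\sigma\Big)\label{Bcheck}
\end{equation}
grows uniformly like $1/\mu$ as $\mu\to0$. We conclude that \emph{every coupling (\ref{hyp}) has the properties (i)--(iv) once $\mu$ is small enough.}

The extra scale can also be avoided. Take $\mu=1/\kappa$, $m=1$ and $\sigma=0$, as in \cite{BB}, and let $n\to\infty$ with $\beta/n$, $x_0^n$ and $\bar\gamma$ fixed. Then $q'$ exceeds $100$ after a distance $d=\mathcal O(1/n)$. On this range, $f/\lambda$ stays bounded below and $1/q$ is of order $n$. Hence (A), (B) and (C) hold for large $n$.

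\section{On the observational predictions}

We now confront selected models with the data. Planck gives $n_S=0.9649\pm0.0042$, a running $-0.0045\pm0.0067$, $r<0.056$, and the amplitude $A_s\simeq2.1\times10^{-9}$ at $k_*=0.05\,{\rm Mpc}^{-1}$ \cite{Planck}. A recent combination of CMB experiments gives $n_S=0.9682\pm0.0032$, or $0.9728\pm0.0029$ with DESI \cite{Balkenhol}.

A star denotes the horizon crossing of $k_*$. In the models below, $\gamma_*$ and $\delta_*$ are tiny, so Eq.(\ref{Qs}) gives $Q_s\simeq y^2$ and $c_A\simeq1$. At leading order, one has
\begin{equation}
A_s\simeq\frac{H_0^2}{4\pi^2y_*^2},\qquad r\simeq8y_*^2,\qquad n_S\simeq1-2\epsilon_{2*},\qquad-\frac{V''}{V}\Big|_*\simeq\frac{\bar\gamma f_*}{\lambda q_*}.\label{obs}
\end{equation}
The conditions (A)--(C) involve $H_0$ only through $\bar\gamma$, so $H_0$ can always be chosen to match $A_s$. The tilt is insensitive to the large negative $V''$ because the luminal condition makes $\xi''\mathcal G$ cancel it. At the points examined in \cite{BB}, $H^2|\xi''|$ is negligible and this effect is absent.

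The number of e-foldings after horizon crossing is exactly $N_*=\ln(u_f/u_*)$, where $u=8\xi'Hy$. For $\sigma=0$ and $\phi\gg\mu$, the coupling is nearly linear and $\epsilon_2\simeq1$, which is the constant roll regime noted in \cite{OF}. Eq.(\ref{flow}) then gives $H^2\simeq H_0^2/(1+y^2/2)$, and so $u_f\simeq8\lambda H_0$. For $1\ll\sigma\ll1/\mu$, $H$ is nearly constant and Eq.(\ref{ode}) gives $u_f\simeq8\lambda H_0/\sigma$. In both cases,
\begin{equation}
N_*\simeq\ln\frac{\lambda}{f_*}+\ln\frac1{\bar\sigma y_*}.\label{N}
\end{equation}
The slow-roll expression $\int d\phi/q$ retains only the first term.

\subsection{Model with $m=1$ and $n=5$}

We begin with exponents considered in \cite{BB}, at the point
\begin{equation}
P_1\equiv(\beta=30,\ \sigma=0,\ \bar\gamma=10^{-2},\ \mu=10^{-12},\ x_0=0.2,\ x_*=0.55).
\end{equation}
Condition (A) holds with $x_1=700^{1/4}$. Since $(f/q)'=f(1-q')/q^2$ and $q'$ increases, the minimum of Eq.(\ref{Bcheck}) lies at an endpoint. Using $\int_0^\infty dt/(1+t^5)=\pi/(5\sin\frac\pi5)$, we get $\ln(\lambda/f)=26.07$ at $x_0$. Thus Eq.(\ref{Bcheck}) equals $1.07$ at $x_0$, and it exceeds $10^7$ at $x_1$. So (B) holds, and with it (i)--(iv).

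For this model, we evaluate the observables at first order in slow roll. By Eq.(\ref{flow}), $dy/dN\simeq y(1-y/q)$, so $y$ relaxes to $q$ while $q'\ll1$. The transient at $x_*$ is of order $f(\phi_0)/f_*\simeq3\times10^{-5}$. Hence $\epsilon_2\simeq q'$, and
\begin{equation}
n_S\simeq1-\frac{2n}{\beta}x_*^{n-1}\simeq0.97,\qquad\frac{dn_S}{d\ln k}\simeq-2q_*q_*''\simeq-0.008.
\end{equation}
Both values agree with Planck.

\subsection{Models with $m=2$}

The choice $m=2$ and $\beta=2n$ gives a power law spectrum with a controlled error. Writing $X=x^n$, we have $f=\lambda X/(1+X)$. For $\sigma=0$, the coupling is
\begin{equation}
\xi=\frac{\lambda\mu\,x^{n+1}}{n+1}\;{}_2F_1\Big(1,1+\frac1n;2+\frac1n;-x^n\Big).
\end{equation}
Besides Eq.(\ref{gbar}), we impose
\begin{equation}
n\geq50,\qquad nX_0\leq10^{-2},\qquad2\mu\leq n\bar\gamma X_0.\label{region}
\end{equation}
Here $q'=[1+(n+1)X]/n$, so (A) holds with $X_1=100$ and $d<1.1\mu$. For $X_0\leq X\leq100$, one has $x<1.1$, $X/(1+X)^2\geq0.98X_0$ and $e^{-\sigma s}(1-\sigma q)\geq0.99$. Eq.(\ref{Bcheck}) is then at least $0.66\,n\bar\gamma X_0/\mu>1$. Thus (i)--(iv) hold throughout the region (\ref{region}).

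We turn to the spectrum. The constants in the $\mathcal O$ symbols below depend only on $n$. For $X\leq1$, we have $\gamma\leq X$ and $y=\mathcal O(\mu)$, while Eq.(\ref{region}) gives $\bar\sigma\mu=\mathcal O(X_0)$. Integrating $u'=8\xi'H$ and using $a\propto u$, we find
\begin{equation}
\begin{split}
aH&=k_1\big(x^{n+1}-x_0^{n+1}\big)\,[1+\mathcal O(X)],\\
y&=\frac{\mu x}{n+1}\Big[1-\Big(\frac{x_0}{x}\Big)^{n+1}\Big]\,[1+\mathcal O(X)],
\end{split}\label{back}
\end{equation}
where $k_1$ is a constant. Inserting this in $\epsilon_2=1-yh$ and in $d\epsilon_2/dN=q'(y/q)^2-\omega y'$ gives
\begin{equation}
\epsilon_2=\frac1{n+1}+\mathcal O(E),\qquad\frac{d\epsilon_2}{dN}=\mathcal O(E),\qquad E=X+\frac{X_0}{X}.
\end{equation}
By Eqs.(\ref{flow}) and (\ref{Qs}), the functions $\ln(Q_s/y^2)$ and $\ln c_A$ are $\mathcal O(X)$, as are their first two $N$ derivatives.

Let $d\tau=c_A\,dt/a$, with $\tau=-1/(aH)$ at $X=1$. Then $-aH\tau=1+\mathcal O(\mu^2)$ for $X\leq1$. With $z=a\sqrt{Q_sc_A}$, the variable $\psi=z\zeta$ obeys
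\begin{equation}
\frac{d^2\psi}{d\tau^2}+\left[k^2-\frac{\nu^2-\frac14+\mathcal O(E)}{\tau^2}\right]\psi=0,\qquad\nu=\frac32+\frac1{n+1}.\label{mode}
\end{equation}
Without the error term, the Bunch-Davies solution is $\frac12\sqrt{-\pi\tau}\,H^{(1)}_\nu(-k\tau)$, up to a phase \cite{SL}. We define $x_k=(k/k_1)^{1/(n+1)}$ and $X_k=x_k^n$, and consider modes with $X_0\ll X_k\ll1$.

For $|k\tau|\geq1$, Eq.(\ref{back}) gives $X=\mathcal O(X_k)$ and $X_0/X=\mathcal O(\min(1,|k\tau|X_0/X_k))$. The Green function of the Hankel equation is $\mathcal O(1/k)$ in this range. By Gronwall's inequality, the relative error in the mode and its derivative at $|k\tau|=1$ is of the order of
\begin{equation}
\int_{|k\tau|\geq1}\frac{E\,d\tau}{k\tau^2}=\mathcal O(E_k),\qquad E_k=X_k+\frac{X_0}{X_k}\ln\frac{X_k}{X_0}.
\end{equation}

From this time to the end of inflation, we count $N$ from zero and use
\begin{equation}
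\frac{d}{dN}\Big(Z\frac{d\zeta}{dN}\Big)=-Z\Big(\frac{c_Ak}{aH}\Big)^2\zeta,\qquad Z=a^3HQ_s.
\end{equation}
Integrating twice gives
\begin{equation}
\zeta(N)=\zeta(0)+\int_0^N\!dN_1\left[\frac{Z(0)}{Z(N_1)}\frac{d\zeta}{dN}(0)-\int_0^{N_1}\!dN_2\,\frac{Z(N_2)}{Z(N_1)}\Big(\frac{c_Ak}{aH}\Big)^2_{N_2}\zeta(N_2)\right].
\end{equation}
Since $y$ increases, while $H$ and $Q_s/y^2$ change by bounded factors, the two coefficients in the bracket are $\mathcal O(e^{-3N_1})$ and $\mathcal O(e^{-3N_1+N_2})$. They differ from their power law counterparts by at most these bounds times $\mathcal O(X_ke^{N_1}+X_0/X_k)$. For $X\leq1$, this follows from Eq.(\ref{back}). For $X\geq1$, it holds because $X_ke^{N_1}$ is bounded below. These differences integrate to $\mathcal O(E_k)$, and so does the power law tail beyond the end of inflation. A second use of Gronwall's inequality gives the final spectrum,
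\begin{equation}
\mathcal P_\zeta(k)=2^{2\nu-3}\frac{\Gamma(\nu)^2}{\Gamma(3/2)^2}\left(\frac{(n+1)H_0}{2\pi\mu}\right)^2\Big(\frac k{k_1}\Big)^{-\frac2{n+1}}\,[1+\mathcal O(E_k)].
\end{equation}
The index of this power law is
\begin{equation}
n_S=\frac{n-1}{n+1}.
\end{equation}
The value $n=56$ reproduces the Planck central value. The value $n=67$ gives $n_S=0.9706$, within one standard deviation of both results of \cite{Balkenhol}.

Table \ref{tab} lists two points $P_2$ and $P_3$ of the region (\ref{region}), together with $P_1$. Its entries follow directly from the formulas above, with $y_*\simeq\mu x_*/(n+1)$ for $m=2$. At the pivot scale, $E_k$ is about $2\times10^{-5}$ for $P_2$ and $2\times10^{-4}$ for $P_3$.

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
 & $P_1$ & $P_2$ & $P_3$\\
\hline
$(m,n,\beta)$ & $(1,5,30)$ & $(2,67,134)$ & $(2,67,134)$\\
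$(\sigma,\bar\gamma)$ & $(0,10^{-2})$ & $(0,10^{-2})$ & $(10^{10},10^{-12})$\\
$\mu$ & $10^{-12}$ & $3\times10^{-12}$ & $3\times10^{-20}$\\
$(x_0^n,x_*^n)$ & $(0.2^5,0.55^5)$ & $(10^{-11},10^{-5})$ & $(10^{-9},10^{-4})$\\
\hline
$y_*$ & $3.5\times10^{-14}$ & $3.7\times10^{-14}$ & $3.8\times10^{-22}$\\
$H_0$ & $1.0\times10^{-17}$ & $1.1\times10^{-17}$ & $1.1\times10^{-25}$\\
$N_*$ & $46.7$ & $42.4$ & $35.5$\\
$n_S$ & $0.97$ & $0.971$ & $0.971$\\
$r$ & $1\times10^{-26}$ & $1.1\times10^{-26}$ & $1.2\times10^{-42}$\\
\hline
$-V''/V$ at $\phi_*$ & $4\times10^{4}$ & $2.7\times10^{6}$ & $2.6\times10^{5}$\\
$\Delta\phi$ & $<1.18$ & $<1.18$ & $<5\times10^{-9}$\\
\hline
\end{tabular}
\caption{Three models obeying Eq.(\ref{dS}) at every field value, in units $M=1$.}
\label{tab}
\end{table}

The point $P_3$ also respects the TCC. As for any unstable de Sitter point, the duration must be counted from a finite displacement. We start at $s_i=H_0/2\pi$, the size of a quantum fluctuation, which lies about $21$ e-foldings before the pivot. Since $s_i<d$ and $\xi'$ increases on $[0,d]$, Eq.(\ref{ode}) gives $u_i\geq8\,(0.999H_0)f(\phi_0)s_i$. It also gives $u_f\leq8H_0\lambda/\sigma$. Therefore,
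\begin{equation}
\frac{a_f}{a_i}H_f\leq\frac{u_f}{u_i}H_0\leq\frac{2\pi(1+X_0)}{0.999\,\sigma X_0}<0.63.
\end{equation}
As $aH$ is largest at the end of inflation, the bound holds for any later starting time and any final time.

The values of $N_*$ suit these low scales. For $\alpha\simeq1$ and a kinetic stage lasting from the density $\rho_f$ down to $\rho_{\rm rh}$, the standard matching \cite{LL} reads
\begin{equation}
N_*\simeq61.4+\frac12\ln\frac{H_0^2}{H_f}+\frac1{12}\ln\frac{\rho_f}{\rho_{\rm rh}}.
\end{equation}
It requires $\rho_{\rm rh}^{1/4}$ of order $10^4$, $10^9$ and $10^2$ GeV for $P_1$, $P_2$ and $P_3$, respectively. All three lie well above the nucleosynthesis scale.

Finally, these points can be falsified. Any detection of inflationary tensor modes would exclude them. Moreover, $\epsilon_2$ rises to one when the coupling saturates, so the scalar power falls as $k^{-2}$ beyond $k_1=k_*/x_*^{n+1}$. This scale is about $6\times10^3\,{\rm Mpc}^{-1}$ for $P_2$ and $6\times10^2\,{\rm Mpc}^{-1}$ for $P_3$.

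\section{Conclusion}

In this work, we have treated luminal GB inflation in rescaled gravity without the slow-roll approximation. For every coupling satisfying (A), (B) and (C), we have constructed a positive potential that obeys the refined de Sitter conjecture on the whole real line, with unit constants. Inflation is linearly stable, and it ends within a distance $1.18\,M$. This class contains the hypergeometric couplings for all $m\geq1$ and $n\geq2$, so the violation found in \cite{BB} is a property of the points chosen there. We have also given explicit models with the observed tilt and amplitude. One of them satisfies the refined de Sitter, distance and trans-Planckian censorship criteria together.

The result has definite limits. While the observed modes leave the horizon, the conjecture holds through its tachyonic alternative, and the slope inequality alone is not satisfied. The cancellation between $V''$ and $\xi''\mathcal G$ follows from the luminal condition, but it is a strong tuning of the action. The coefficient $\lambda=\bar\gamma/(8H_0^2)$ is also very large in Planck units, although $\gamma$ and $\delta$ remain small. Whether such couplings survive quantum corrections or arise in a compactification is open, as is the construction of an explicit reheating sector.

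\end{document}
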